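\documentclass[a4paper,10pt,british]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{babel}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\B}{\mathbf{B}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
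\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\CG}{\textup{(CG)}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{On a characterisation of perfectoid rings by Bloch--Kato groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a de Rham representation with non-negative Hodge--Tate weights, and the condition that its Bloch--Kato exponential be onto the first cohomology group with divisible coefficients.
We show that this condition singles out the Banach algebras whose diamond is affinoid perfectoid if and only if the first Newton slope lies strictly between \(0\) and \(1\).
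For non-archimedean fields, with arbitrary residue field and value group, no upper bound on the slope is needed.
Earlier criteria of this kind, due to Coates and Greenberg, Bondarko, and Ponsinet, concern algebraic extensions of a local field.
\end{abstract}

\noindent{\small\textbf{Keywords:} Bloch--Kato groups, perfectoid rings, formal groups, Iwasawa theory.}

\noindent{\small\textbf{Mathematics Subject Classification (2020):} Primary: \texttt{14G45}. Secondary: \texttt{11R23}, \texttt{11S25}.}

\tableofcontents

\section{Introduction}

Let \(p\) be a prime.
This article asks which de Rham representations recognise perfectoid rings through their Galois cohomology.

Throughout, \(K\) is a finite extension of \(\Qp\) with absolute Galois group \(G_K\), \(V\) is a non-zero de Rham representation of \(G_K\), and \(T \subset V\) is a stable lattice.
The representation \(\Qp(1)\) has Hodge--Tate weight \(1\).

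\subsection{Motivation}

Let \(L/K\) be an algebraic extension and \(\Gc\) a connected \(p\)-divisible group over \(\Oc_K\).
Coates and Greenberg~\cite{CG} showed that, if \(L\) is deeply ramified, that is, if \(\hat{L}\) is perfectoid~\cite{Sch12}, then every class in \(\HH^1(L,\Gc[p^\infty])\) is the Kummer class of a point of \(\Gc\).
This describes the local conditions of Selmer groups in the towers of Iwasawa theory.
Analogues for de Rham representations are due in particular to Berger~\cite{Ber05} and Ponsinet~\cite{Pon25,Pon24}.

The converse holds when \(\Gc\) is not of multiplicative type.
It was proved by Coates and Greenberg for formal groups of abelian varieties, and by Bondarko~\cite{Bon} for formal groups over non-discretely valued algebraic extensions of a local field with perfect residue field.
Ponsinet~\cite{Pon} extended it to de Rham representations: if \(V\) has a weight \(\leq 0\) and the Bloch--Kato groups \(\HH^1_e(K',V/T)\) of the finite layers \(K'\) of \(L/K\) exhaust \(\HH^1(L,V/T)\), then \(\hat{L}\) is perfectoid.
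By duality, the hypothesis says that the universal norms of \(T^\ast(1)\) vanish.

Most perfectoid objects of \(p\)-adic geometry are not of this form.
They are Banach algebras coming from towers of rigid spaces, and residue fields of such algebras.
Ponsinet's proof counts dimensions with the local Euler--Poincaré formula, which has no counterpart there.
For valued fields, criteria in terms of differentials and of the additive group are due to Gabber and Ramero~\cite[\S~6.6]{GR} and to He~\cite{He}.
We treat the Bloch--Kato criterion for all non-archimedean fields and all Banach algebras, and we find that the two cases have different answers.

\subsection{Main results}

Let \(A\) be a Banach \(K\)-algebra, \(\Spd A\) its diamond, and \(A_{K'} = A \otimes_K K'\).
We write \(\HH^1(A,V/T)\) for the étale cohomology of \(\Spec A\).
The Bloch--Kato exponential makes sense over \(A\), and we denote its image by
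\[
\HH^1_+(A,V/T) \subseteq \HH^1(A,V/T)
\]
(see \S~\ref{subsec:bk}).
It is the group \(\HH^1_e\) of Bloch and Kato when \(A\) is a finite extension of \(K\).
We say that \(A\) \emph{satisfies} \CG{} if \(\HH^1_+(A,V/T) = \HH^1(A,V/T)\).

The definition involves a vector bundle on the Fargues--Fontaine curve, whose smallest slope we denote by \(\mu(V) \geq 0\).
If the weights of \(V\) are all \(\geq 0\), then \(\mu(V)\) is the smallest slope of Frobenius on \(\mathbf{D}_{\mathrm{pst}}(V^\ast)\).

\begin{theorem} \label{thm:rings}
Suppose that the Hodge--Tate weights of \(V\) are all \(\geq 0\).
The following are equivalent.
\begin{enumerate}
\item One has \(0 < \mu(V) < 1\).
\item For every Banach \(K\)-algebra \(A\), the diamond \(\Spd A\) is affinoid perfectoid if and only if \(A_{K'}\) satisfies \CG{} for every finite extension \(K'/K\).
\end{enumerate}
When they hold, it is enough to test one extension \(K'\), which depends only on \(T\).
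If \(A\) is restricted to Banach \(\Cp\)-algebras, then the equivalence holds for arbitrary weights.
\end{theorem}

Following Hansen and Kedlaya~\cite{HK}, we call \(A\) \emph{v-complete} if \(A = \Oc(\Spd A)\).
This is the conclusion of the Ax--Sen--Tate theorem for \(A\).
An algebra is perfectoid exactly when it is v-complete and its diamond is affinoid perfectoid.

\begin{corollary} \label{cor:kummer}
Let \(\Gc\) be a connected \(p\)-divisible group over \(\Oc_K\) whose height exceeds its dimension.
A v-complete Banach \(K\)-algebra \(A\) is perfectoid if and only if the Kummer map
\[
\Gc(A_{K'}^{\circ\circ}) \otimes_{\Zp} \Qp/\Zp \rightarrow \HH^1(A_{K'},\Gc[p^\infty])
\]
is surjective for every finite extension \(K'/K\).
\end{corollary}

For fields, the upper bound on the slope disappears.

\begin{theorem} \label{thm:fields}
Suppose that \(\HH^1_g(K,V) \neq \HH^1(K,V)\), which is the case if \(V\) has a weight \(\leq 0\) and \([K:\Qp] > \dim V\).
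Let \(L\) be any complete non-archimedean extension of \(K\).
If \(L\) satisfies \CG, then \(L\) is perfectoid.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:fields} contains the main theorem of~\cite{Pon} (see \S~\ref{subsec:norms}).
\end{remark}

\begin{remark}
The symmetric square of the Tate module of a supersingular elliptic curve has slope \(1\).
It therefore recognises perfectoid fields, but not perfectoid rings (see \S~\ref{subsec:slopes}).
\end{remark}

\begin{remark}
We do not decide for which \(V\) with a negative weight the second assertion of Theorem~\ref{thm:rings} holds over all Banach \(K\)-algebras, nor whether the extension \(K'\) can be omitted.
\end{remark}

\subsection{Outline of the proofs}

Over a field \(L\), with completed algebraic closure \(C\), condition \CG{} forces the logarithm of the cyclotomic character and all Kummer cocycles to be limits of coboundaries in \(C\).
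By Ax's theorem they are coboundaries.
This bounds trace ideals from below, which is impossible over a non-perfectoid field.

Ax's theorem is not available for rings, and the proof for \(0<\mu(V)<1\) has to establish it along the way.
\begin{itemize}
\item On a formal group with connected dual, the equation \(DF = 1\) has a power series solution for every non-zero invariant derivation \(D\).
Together with \CG, this makes each \(\Fp\)-valued cocycle approximately the coboundary of a function on the tilt, with bounds independent of the cocycle.
\item Any such uniform bounds suffice.
Artin--Schreier equations then improve almost invariant functions to invariant ones, and Frobenius is surjective on the ring of invariants modulo a pseudo-uniformiser.
\end{itemize}

If \(\mu(V) \geq 1\), then cohomology classes can be made exponential by passing to torsors under the formal multiplicative group.
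The linear reductivity of \(\mu_{p^n}\) shows that this changes the cohomology of the integral structure sheaf arbitrarily little.
Infinitely many such steps produce a non-perfectoid algebra satisfying \CG.

\subsection{Organisation of the article}

Section~\ref{sec:bk} defines the groups \(\HH^1_+\) and computes them on affinoid perfectoid spaces.
Section~\ref{sec:fields} proves Theorem~\ref{thm:fields}.
Sections~\ref{sec:small} and~\ref{sec:large} treat the slopes \(<1\) and \(\geq 1\), and prove Theorem~\ref{thm:rings}.
Section~\ref{sec:examples} contains Corollary~\ref{cor:kummer} and examples.

\subsection{Notation}

Banach algebras are commutative.
Absolute values satisfy \(|p| = 1/p\), and \(|x| = |x^\sharp|\) on a tilt.
We write \(\chi\) for the cyclotomic character and \(t\) for the usual uniformiser of \(\BdR^+\).

We use diamonds and their v-topology as in~\cite{Sch17}.
On a diamond \(X\) over \(\Spd K\), the untilted and tilted structure sheaves are \(\Oc\) and \(\Oc^\flat\).
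A \emph{geometric point} is a map \(\Spa(C^\flat,\Oc_{C^\flat}) \rightarrow X\) with \(C\) algebraically closed.
For a section \(f\) of \(\Oc\) or \(\Oc^\flat\), we let \(\|f\|\) be the supremum of \(|f|\) over the geometric points.
If \(\|f\| = 0\), then \(f = 0\).
The Fargues--Fontaine curve of a perfectoid space \(S\) of characteristic \(p\) is \(\FF_S\).

\section{Bloch--Kato groups of diamonds}
\label{sec:bk}

\subsection{The diamond of a Banach algebra}

The diamond \(\Spd A\) sends \(\Spa(R,R^+)\) to the set of untilts \(R^\sharp\) with a continuous map \(A \rightarrow R^\sharp\).
It corresponds to the smallest ring of integral elements of \(A\).
It is spatial, and its finite étale covers are those of \(\Spec A\)~\cite[\S~15]{Sch17}.
It is unchanged when \(A\) is completed for its spectral seminorm.

\begin{lemma} \label{lem:descent}
Let \(K'/K\) be finite Galois.
If the ring \(\Oc(\Spd A_{K'})\) is perfectoid, then \(\Spd A\) is affinoid perfectoid.
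\end{lemma}

\begin{proof}
Put \(B = \Oc(\Spd A_{K'})\).
The composite \(\Spd A_{K'} \rightarrow \Spd B \rightarrow \Spd A_{K'}\) is the identity.
So \(\Spd A_{K'}\) is the inverse limit of copies of \(\Spd B\) along an idempotent endomorphism, and it is an affinoid perfectoid space \(\Spa(R,R^+)\).

The Galois group \(\Delta\) of \(K'/K\) acts freely on it.
Every maximal ideal of \(R\) is the support of a geometric point, so the inertia groups of \(\Delta\) on \(\Spec R\) are trivial and \(R\) is Galois over \(R^\Delta\).
The ring \(R^\Delta\) is complete and perfect, and it contains the norm of a pseudo-uniformiser.
Since \(R^+\) is integral over \((R^+)^\Delta\), we get \(\Spd A = \Spa(R^\Delta,(R^+)^\Delta)\).
\end{proof}

\subsection{Bloch--Kato groups}
\label{subsec:bk}

We view \(V\) and \(T\) as sheaves on \(\Spd K\).
Let \((d_i)\) be a basis of \(\mathbf{D}_{\mathrm{dR}}(V)\) adapted to the filtration, and let \((w_i)\) be the corresponding weights.
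We have lattices over the period sheaf \(\BdR^+\)
\begin{equation} \label{eq:lattices}
V_{\mathrm{dR}}^+ = \BdR^+ \otimes V = \bigoplus_i t^{w_i}\BdR^+ d_i
\quad\subseteq\quad
\Xi = \bigoplus_i t^{\min(w_i,0)}\BdR^+ d_i .
\end{equation}
For \(S\) over \(\Spd K\), let \(\Ec_+\) be the modification of \(V \otimes \Oc_{\FF_S}\) along \(S^\sharp\) given by \(\Xi\).
Put \(E(S) = \HH^0(\FF_S,\Ec_+)\) and \(\tf = \Xi/V_{\mathrm{dR}}^+\).
Over \(\Cp\), these objects are due to Fontaine~\cite{Fon} and Ponsinet~\cite{Pon25}.
The cohomology of \(\Oc_{\FF_S}\) is that of \(\Qp\)~\cite[Proposition~II.2.5]{FS}, so there is an exact sequence of v-sheaves
\begin{equation} \label{eq:fundamental}
0 \rightarrow V/T \rightarrow E/T \rightarrow \tf \rightarrow 0 .
\end{equation}
For a spatial diamond \(X\) over \(\Spd K\), we set
\begin{align*}
\HH^1_+(X,V/T) &= \Img\bigl(\tf(X) \rightarrow \HH^1(X,V/T)\bigr) \\
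&= \Ker\bigl(\HH^1(X,V/T) \rightarrow \HH^1(X,E/T)\bigr).
\end{align*}
We say that \(X\) satisfies \CG{} if this is the whole of \(\HH^1(X,V/T)\).
The definitions of the introduction are the case \(X = \Spd A\).
For \(K'/K\) finite, \(\tf(K')\) is the tangent space of \(V\) over \(K'\) and the connecting map is the exponential of~\cite{BK}.
Thus \(\HH^1_+(K',V/T) = \HH^1_e(K',V/T)\).

Let \(\mu(V)\) be the smallest Harder--Narasimhan slope of \(\Ec_+\) on \(\FF_{\Cp^\flat}\).
The map \(V \otimes \Oc \rightarrow \Ec_+\) is generically an isomorphism.
Hence a non-zero map from \(\Ec_+\) to a vector bundle is non-zero on \(V\), and \(\mu(V) \geq 0\).

Suppose that all \(w_i\) are \(\geq 0\).
Let \(K_1/K\) be a finite extension over which \(V\) is semistable~\cite{Ber02}, and let \(D\) be its \((\varphi,N)\)-module.
Then \(\Xi = \BdR^+ \otimes_K \mathbf{D}_{\mathrm{dR}}(V)\), so over \(K_1\) the bundle \(\Ec_+\) is the equivariant bundle \(\Ec(D)\) of~\cite[\S~10.3]{FF}.
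Its slopes are the opposites of the Frobenius slopes of \(D\).
Since \(N\) lowers Frobenius slopes, the isoclinic part \(D'\) of slope \(-\mu(V)\) is a quotient of \(D\) on which \(N=0\).
This gives a surjection over \(K_1\)
\begin{equation} \label{eq:quotient}
\Ec_+ \rightarrow \Ec(D').
\end{equation}

\subsection{Bloch--Kato groups of affinoid perfectoid spaces}

The next statement is the form taken here by the theorem of Coates and Greenberg.
Its proof follows~\cite{Pon25}.
We use a theorem of Kedlaya and Liu~\cite[Corollary~8.8.7]{KL}, applied to a power of Frobenius: if \(S\) is affinoid perfectoid, \(W\) is a \(\Qp\)-local system on \(S\) admitting a lattice, and \(\lambda > 0\), then \(\HH^1(\FF_S, W \otimes \Oc(\lambda)) = 0\).

\begin{proposition} \label{prop:direct}
If \(\mu(V) > 0\), then every affinoid perfectoid space \(S\) over \(\Spd K\) satisfies \CG.
If \(\mu(V) = 0\), then \(\Cp\langle u^{\pm 1/p^\infty}\rangle\) does not.
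\end{proposition}

\begin{proof}
Suppose \(\mu(V)>0\), and let \(\Ec'\) be a Harder--Narasimhan graded piece of \(\Ec_+\), of slope \(\lambda > 0\).
The equivariant bundle \(\Ec' \otimes \Oc(-\lambda)\) is semistable of slope \(0\), so it comes from a representation \(W\) of \(G_K\).
Then \(\Ec'\) is a direct summand of \(W \otimes \Oc(\lambda)\).
Hence \(\HH^1(\FF_S,\Ec_+) = 0\), and \(\HH^1(S,E) = 0\) by v-descent~\cite[Proposition~II.2.1]{FS}.

The vector bundle \((T/p) \otimes \Oc^\flat\) is acyclic on \(S\), so the Artin--Schreier sequence gives \(\HH^2(S,T/p) = 0\).
Every \(T/p^n\)-torsor therefore lifts to a \(T\)-torsor.
So every class of \(\HH^1(S,V/T)\) comes from \(\HH^1(S,V)\), and it dies in \(\HH^1(S,E/T)\).

If \(\mu(V) = 0\), then over \(\Cp\) there is a non-zero map \(\Ec_+ \rightarrow \Oc\).
It gives a map \(E \rightarrow \Qp\), which we may scale to send \(T\) onto \(\Zp\).
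The composite \(V/T \rightarrow E/T \rightarrow \Qp/\Zp\) is a split surjection, so \CG{} would imply \(\HH^1(A,\Qp/\Zp) = 0\).
This is false for \(A = \Cp\langle u^{\pm 1/p^\infty}\rangle\), which is connected and whose tilt has non-trivial Artin--Schreier covers.
\end{proof}

\section{Bloch--Kato groups and perfectoid fields}
\label{sec:fields}

In this section, \(L\) is a complete non-archimedean extension of \(\Qp\), and \(C\) is the completion of an algebraic closure \(\bar{L}\).
Period rings are those of \(C\).
For \(y\) in a \(G_L\)-module, \(\partial y\) is the cocycle \(g \mapsto gy - y\).

\subsection{Traces}

Ax~\cite{Ax} proved that if \(y \in C\) and \(|gy-y| \leq \varepsilon\) for all \(g \in G_L\), with \(\varepsilon>0\), then \(|y - a| \leq p^2\varepsilon\) for some \(a \in L\).
(His constant is \(p^{p/(p-1)^2} \leq p^2\).)
In particular, a uniform limit of coboundaries with values in \(C\) is a coboundary.

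\begin{lemma} \label{lem:large-trace}
Let \(\kappa \colon G_L \rightarrow \Zp\) be a continuous surjection, and let \(L_n\) be the layers of the corresponding \(\Zp\)-extension.
If \(\kappa = \partial y\) with \(y \in C\), then \(p^2 \in \Tr_{L_n/L}(\Oc_{L_n})\) for all \(n\).
\end{lemma}

\begin{proof}
Ax's theorem over \(L_n\) gives \(y_n \in L_n\) with \(|y - y_n| \leq |p|^{n-2}\).
If \(\kappa(\gamma) = 1\), then \(\gamma y_n - y_n = 1 - p^{n-2}e\) with \(e \in \Oc_{L_n}\).
Taking traces gives \(\Tr(e) = p^2\).
\end{proof}

\begin{lemma} \label{lem:small-trace}
If \(L\) is not perfectoid, then there are \(u \in L^\times\) and \(c > 0\) such that, for all \(n\), the field \(L(u^{1/p^n})\) has degree \(p^n\) over \(L\), and \(|\Tr(x)| \leq c\,|p|^n|x|\) for all its elements \(x\).
\end{lemma}

\begin{proof}
Write \(\theta_n\) for compatible roots \(u^{1/p^n}\).
If \(\theta_n\) has degree \(p^n\) and \(f \in L[Z]\) has degree \(<p^n\), then \(\Tr f(\theta_n) = p^n f(0)\).
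If \(|L^\times|\) is not \(p\)-divisible, take \(|u| \notin |L^\times|^p\).
The \(\theta_n^i\) with \(0 \leq i<p^n\) are then orthogonal, and we are done.

Suppose now that \(|L^\times|\) is \(p\)-divisible.
Choose \(r<1\) such that \(\tau = r^{p-1}\) satisfies \(\tau^{p+2} > |p|\).
There is \(u \in \Oc_L\) with \(|u - a^p| > r^p\) for all \(a \in L\).
Otherwise, taking \(b \in L\) with \(r \leq |b| < 1\), we could write every element of \(\Oc_L\) as \(\sum_i (b^i a_i)^p\) with \(a_i \in \Oc_L\), and \(L\) would be perfectoid.
Since \(r^p > |p|\), we have \(|\theta_1 - a| > r\) for all \(a \in L\).

The same inequality holds for every \(\alpha\) of degree \(<p\) over \(L\).
Indeed, \(r \geq |\zeta_p - 1|\), so if \(|\theta_1 - \alpha| \leq r\), then all the conjugates of \(\alpha\), and their average, lie within \(r\) of \(\theta_1\).
Factoring polynomials, we get \(|f(\theta_1)| \geq \tau\|f\|\) when \(\deg f < p\), where \(\|f\|\) is the Gauss norm.

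It suffices to prove that \(|f(\theta_n)| \geq \tau^2\|f\|\) when \(\deg f < p^n\).
We use induction on \(n\).
Let \(f = \sum_{i<p^{n+1}} a_iZ^i\) have norm \(1\).
Modulo \(p\),
\[
f(\theta_{n+1})^p \equiv \sum_{j<p^n} b_j\theta_n^j,
\qquad\text{where}\quad
b_j = \sum_{k<p} a_{j+kp^n}^p u^k \equiv \Bigl(\sum_{k<p} a_{j+kp^n}\theta_1^k\Bigr)^p .
\]
Thus \(\max_j|b_j| \geq \tau^p\), and \(|f(\theta_{n+1})|^p \geq \tau^{p+2} \geq \tau^{2p}\).
\end{proof}

\subsection{A criterion in terms of periods}

The following is close to results of Iovita and Zaharescu~\cite{IZ} and He~\cite{He}, which go back to Tate's method~\cite{Tate}.
The two lemmas above give a short proof for every \(L\).

\begin{proposition} \label{prop:periods}
Suppose that \(\log\chi\) is a coboundary in \(C\), and that every element of \(L\) has a \(G_L\)-invariant lift to \(\BdR^+/t^2\).
Then \(L\) is perfectoid.
\end{proposition}

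\begin{proof}
Put \(L_m = L(\mu_{p^m})\), and let \(M\) be the completion of \(\bigcup_m L_m\).
The elements of \(M\) having a \(G_M\)-invariant lift form a subring containing \(L\) and \(\mu_{p^\infty}\).
This subring is closed, because \(\BdR^+/t^2 \rightarrow C\) has a continuous \(\Qp\)-linear section and the coboundaries of \(G_M\) in \(Ct\) are closed.
So it is equal to \(M\).

Let \(u \in M^\times\) have Kummer character \(\kappa \colon G_M \rightarrow \Zp\).
The Teichmüller lift \([u^\flat]\) of \(u\) satisfies \(\partial[u^\flat] \equiv \kappa u t \bmod t^2\).
Comparing it with an invariant lift, we see that \(\kappa\) is a coboundary in \(C\).
Lemmas~\ref{lem:large-trace} and~\ref{lem:small-trace} now show that \(M\) is perfectoid.

For \(m \geq 2\), the extension \(L_m/L_2\) is trivial, or it is a layer of a \(\Zp\)-extension cut out by a multiple of \(\log\chi\).
As \([L_2:L]\) divides \(p(p-1)\), Lemma~\ref{lem:large-trace} gives \(p^3 \in \Tr_{L_m/L}(\Oc_{L_m})\).
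Let \(N/L\) be finite.
By almost purity, the trace of \(\Oc_{NM}\) contains the maximal ideal of \(\Oc_M\).
By density, \(p \in \Tr_{NL_m/L_m}(\Oc_{NL_m})\) for large \(m\).
Hence \(p^4 \in \Tr_{N/L}(\Oc_N)\) for every \(N\), and \(L\) is perfectoid by Lemma~\ref{lem:small-trace}.
\end{proof}

\subsection{A characterisation of perfectoid fields}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Suppose first that \(V\) has a weight \(\leq 0\) and \([K:\Qp] > \dim V\).
The tangent space of \(V^\ast(1)\) has \(\Qp\)-dimension at least \([K:\Qp]\).
The kernel of its exponential is a quotient of \(\mathbf{D}_{\mathrm{cris}}(V^\ast(1))^{\varphi=1}\), of dimension at most \(\dim V\).
So \(\HH^1_e(K,V^\ast(1)) \neq 0\), and its orthogonal \(\HH^1_g(K,V)\) is a proper subspace~\cite[Proposition~3.8]{BK}.

Now let \(L\) satisfy \CG.
We check the hypotheses of Proposition~\ref{prop:periods}.
Call a cocycle of \(G_L\) in a Banach representation \emph{negligible} if it is a uniform limit of coboundaries.
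Let \(c \colon G_L \rightarrow V\) be a continuous cocycle.
Applying \CG{} to \(p^{-n}c\) modulo \(T\), we find \(s_n \in E(C) \subset \Xi(C)\) such that \(c - \partial s_n\) has values in \(p^nT\).
Therefore:
\begin{itemize}
\item[\((\ast)\)] for every equivariant \(\Qp\)-linear map \(q\) from \(\Xi(C)\) to a Banach representation, the cocycle \(q \circ c\) is negligible.
\end{itemize}

\emph{The cyclotomic character.}
By Tate~\cite{Tate}, for the periods of \(\Cp\), the group \(\HH^1(K,t^w\BdR^+)\) is zero if \(w>0\), and it is spanned over \(K\) by \(\log\chi\) if \(w \leq 0\).
Take a cocycle of \(G_K\) in \(V\) whose class is not in \(\HH^1_g\).
For some \(i\) with \(w = w_i \leq 0\), its \(i\)-th coordinate in~\eqref{eq:lattices} is cohomologous to a non-zero multiple of \(\log\chi\).
Restricting to \(G_L\) and using \((\ast)\), we see that \(\log\chi\) is negligible in \(t^w\BdR^+/t\BdR^+\).

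Suppose that \(\partial b_n \rightarrow \log\chi\) in \(t^j\BdR^+/t\BdR^+\), with \(j<0\).
Let \(y_nt^j\) be the image of \(b_n\) in \(C(j)\), so that \(\partial(y_nt^j) \rightarrow 0\).
There are two cases.
\begin{itemize}
\item If \(y_n \rightarrow 0\), subtract from the \(b_n\) lifts of the \(y_nt^j\) which tend to \(0\).
This shows that \(\log\chi\) is negligible in \(t^{j+1}\BdR^+/t\BdR^+\).
\item Otherwise, we may assume that \(|y_n|\) is bounded below and, by density, that \(y_n \in \bar{L}\).
Then \(\chi(g)^j g(y_n)/y_n \rightarrow 1\) uniformly, so \(-j\log\chi\) is the limit of the cocycles \(g \mapsto \log(g(y_n)/y_n)\).
Each of them is an additive cocycle of a finite Galois extension, hence a coboundary.
So \(\log\chi\) is negligible in \(C\).
\end{itemize}
By induction on \(j\), the cocycle \(\log\chi\) is negligible in \(C\).
Hence \(\log\chi = \partial y\) for some \(y \in C\).

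Choose \(y_0 \in \bar{L}\) with \(|y - y_0| \leq |p|^2\).
An open subgroup of \(G_L\) fixes \(\exp(y_0 - y)t \in C(1)\).
By Hilbert's Theorem~90, \(C(1)^{G_L} \neq 0\).
So \(C(j) \simeq C\) for all \(j\), and negligible cocycles in \(C(j)\) are coboundaries.

\emph{Invariant lifts.}
Keep \(i\) and \(w\) as above.
Choose \(x \in t^{w-1}\BdR^+\) whose image \(\bar{x}\) in \(C(w-1)\) is non-zero and invariant.
Let \(a \in L\), and let \(\tilde{a} \in \BdR^+\) be any lift.
The fundamental exact sequence gives \(s \in t^{-1}(\B_{\mathrm{cris}}^+)^{\varphi=p} \otimes V\) with \(s - \tilde{a}xd_i \in V_{\mathrm{dR}}^+\).
Since \(\tilde{a}xd_i\) is invariant modulo \(V_{\mathrm{dR}}^+\), the continuous cocycle \(\partial s\) has values in \(V\).

As \(w \leq 0\), the \(i\)-th coordinate gives a map \(q \colon \Xi(C) \rightarrow C(w)\).
The cocycle \(q \circ \partial s\) is cohomologous to
\[
\partial(\tilde{a}x) = \bar{x}\,\partial\tilde{a} + a\,\partial x,
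\]
where \(\partial\tilde{a}\) is taken in \(C(1)\) and \(\partial x\) in \(C(w)\).
By \((\ast)\), this is a coboundary in \(C(w)\).
Taking \(\tilde{a} = 1\) shows that \(\partial x\) is one as well.
So \(\partial\tilde{a}\) is a coboundary in \(C(1)\), which means that \(a\) has an invariant lift modulo \(t^2\).
\end{proof}

\section{Perfectoid rings and slopes less than one}
\label{sec:small}

\subsection{An Artin--Schreier criterion}
\label{subsec:as}

Let \(K'\) be a finite extension of \(\Qp\), or \(\Cp\), and let \(X\) be a spatial diamond over \(\Spd K'\).
Choose a strictly totally disconnected cover \(Y = \Spa(R,R^+)\) of \(X \times_{\Spd K'} \Spd\Cp\)~\cite[\S~7]{Sch17}.
Thus \(R\) is a \(\Cp^\flat\)-algebra, and every étale cover of \(Y\) splits.
Put \(Z = Y \times_X Y\).
For a section \(f\) of an abelian sheaf on \(Y\), put \(\partial f = \mathrm{pr}_2^\ast f - \mathrm{pr}_1^\ast f\).
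Then \(\Oc^\flat(X) = \{f \in R : \partial f = 0\}\).
At a geometric point of \(Z\), the two embeddings of \(\Cp\) differ by an element of \(G_{K'}\).

For real numbers \(0<\rho<1<\beta\), consider the following condition.
\begin{itemize}
\item[\((\mathrm{P}_{\rho,\beta})\)] For every Čech cocycle \(c \in \Fp(Z)\), there is \(f \in R\) with \(\|f\| \leq \beta\) and \(\|\partial f - c\| \leq \rho\).
\end{itemize}

\begin{proposition} \label{prop:as}
Fix \(\rho\) and \(\beta\).
There is a finite extension of \(\Qp\) such that, whenever \(K'\) contains it, condition \((\mathrm{P}_{\rho,\beta})\) implies that \(\Oc(X)\) is a perfectoid ring.
\end{proposition}

\begin{proof}
Increasing \(\rho\), we may assume that \(\rho = |\varpi_0|\) with \(\varpi_0 \in \Cp^\flat\).
Choose \(k_0\) prime to \(p\) with \(\rho^{k_0}\beta^{p^2} < 1\).
We require of \(K'\) that \(|g\varpi_0 - \varpi_0| \leq \rho^{k_0+2}\) for all \(g \in G_{K'}\).

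\emph{Step 1. Let \(j \geq 0\) and \(y \in R\) with \(\|\partial y\| \leq \rho^{p^j}\). There is \(y' \in R\) with}
\begin{equation} \label{eq:improve}
\|\partial y'\| \leq \rho^{p^{j+1}}, \qquad \|y - y'\| \leq \beta^{p^{j+1}} .
\end{equation}
Since \(R\) is perfect, we may assume \(j = 0\).
Choose \(h_0 \in R\) with \(h_0^p - h_0 = y\).
The cocycle \(e = -\sum_{n \geq 0}(\partial y)^{p^n}\) satisfies \(e^p - e = \partial y\) and \(\|e\| \leq \rho\).
So \(c = \partial h_0 - e\) is a cocycle with values in \(\Fp\).
Let \(f\) be given by \((\mathrm{P}_{\rho,\beta})\), and put \(h = h_0 - f\).
Then \(\|\partial h\| \leq \rho\), so \(\|\partial(h^p)\| \leq \rho^p\).
The remainder \(y_1 = y - h^p = f^p - f - h\) satisfies
\[
\|\partial y_1\| \leq \rho, \qquad \|y_1\| \leq \max(\beta^p, \|y\|^{1/p}).
\]
Repeat this with \(y_1\) in place of \(y\).
After finitely many steps the remainder has norm at most \(\beta^p\), and we take for \(y'\) the sum of the terms \(h^p\).

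\emph{Step 2. There is \(\varpi \in \Oc^\flat(X)\) with \(|\varpi| = \rho\) at every geometric point.}
Suppose that \(\varpi \in R\) has constant absolute value \(\rho\), and that \(\|\partial\varpi\| \leq \rho^{k+2}\) for some \(k \geq k_0\) prime to \(p\).
This holds for \(\varpi_0\) and \(k_0\).
Then \(\|\partial(\varpi^{-k})\| \leq \rho\).
Applying~\eqref{eq:improve} with \(j=0\) and \(j=1\), we find \(z \in R\) with
\[
\|z\| \leq \rho^k\beta^{p^2} < 1, \qquad \|\partial(\varpi^{-k}(1+z))\| \leq \rho^{p^2}.
\]
Define \(\varpi' = \varpi(1+z)^{-1/k}\) by the binomial series.
The ratio \(\omega = \mathrm{pr}_2^\ast\varpi'/\mathrm{pr}_1^\ast\varpi'\) satisfies \(\|\omega-1\|<1\).
As \(p \nmid k\), we get \(\|\omega - 1\| = \|\omega^{-k} - 1\| \leq \rho^{k+p^2}\).
Therefore
\[
\|\partial\varpi'\| \leq \rho^{k+p^2+1} \leq \rho^{(k+p)+2},
\qquad \|\varpi' - \varpi\| \leq \rho^{k+1}\beta^{p^2}.
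\]
We may thus repeat with \((\varpi',k+p)\).
The resulting sequence converges to the required element.

\emph{Step 3. For all \(y \in R\), one has \(\dist(y,\Oc^\flat(X)) \leq \|\partial y\|\).}
Suppose \(\|\partial y\| \leq \rho^{n+1}\) with \(n \in \Z\).
Applying~\eqref{eq:improve} to \(\varpi^{-n}y\), we find \(y'\) with \(\|\partial y'\| \leq \rho^{n+2}\) and \(\|y-y'\| \leq \beta^p\rho^n\).
Iteration gives
\[
\dist(y,\Oc^\flat(X)) \leq \beta^p\rho^{-2}\|\partial y\| .
\]
The ring \(\Oc^\flat(X)\) is perfect.
Applying this inequality to \(y^{p^m}\), taking \(p^m\)-th roots and letting \(m\) grow removes the constant.

\emph{Step 4. Conclusion.}
The ring \(B = \Oc(X)\) is closed in \(R^\sharp\), so it is complete and uniform.
For large \(m\), the element \(\pi = (\varpi^{1/p^m})^\sharp\) is a unit of \(B\) of constant absolute value, with \(|p| < |\pi|^p < 1\).
Let \(x \in B^\circ\), and choose \(y \in R^\circ\) with \(\|x - y^\sharp\| \leq |p|\).
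The map \(\sharp\) is additive modulo \(p\) and \(\partial x = 0\), so \(\|\partial y\| \leq |p|\).
Step~3 gives \(a \in \Oc^\flat(X)\) with \(\|y - a\| \leq |\pi|^p\).
Then \(x \equiv ((a^{1/p})^\sharp)^p\) modulo \(\pi^pB^\circ\).
Thus \(\pi^p\) divides \(p\) in \(B^\circ\) and Frobenius is surjective on \(B^\circ/\pi^p\), so \(B\) is perfectoid~\cite[\S~3]{Sch17}.
\end{proof}

\subsection{Formal groups with connected dual}

Let \(\Fc\) be a connected \(p\)-divisible group over a perfect field \(k\) of characteristic \(p\), with coordinate ring \(k[[x]] = k[[x_1,\dots,x_d]]\).
A tangent vector \(\nu \in k^d\) defines an invariant derivation \(D_\nu = \sum_i \nu_iD_i\), where
\begin{equation} \label{eq:taylor}
F(x +_{\Fc} y) \equiv F(x) + \sum_i y_i\,(D_iF)(x) \mod (y_1,\dots,y_d)^2 .
\end{equation}

\begin{lemma} \label{lem:derivation}
If the dual of \(\Fc\) is connected and \(\nu \neq 0\), then there is \(F \in k[[x]]\) with \(D_\nu F = 1\).
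\end{lemma}

\begin{proof}
Let \(\mathcal{D}\) be the continuous dual of \(k[[x]]\), with the convolution product.
It is the union of the coordinate rings of the Cartier duals of the \(\Fc[p^n]\).
So it is a local ring, whose residue map \(\varepsilon\) is evaluation at the function \(1\).
The space \(k[[x]]\) is the full linear dual of \(\mathcal{D}\), and \(D_\nu\) is the transpose of multiplication by \(\nu \in \mathcal{D}\).
The annihilator of \(\nu\) is a proper ideal, hence lies in \(\Ker\varepsilon\).
Thus \(\nu\delta \mapsto \varepsilon(\delta)\) is a well-defined linear form on \(\nu\mathcal{D}\).
Any extension of it to \(\mathcal{D}\) is a solution.
\end{proof}

We also write \(\Fc\) for the sheaf \(\Spa(R,R^+) \mapsto \Fc(R^{\circ\circ})\) on perfectoid spaces over \(k\).
By Dieudonné theory, it is the sheaf of sections of the bundle on the Fargues--Fontaine curve attached to the isocrystal of \(\Fc\) (see~\cite[Theorem~A]{SW13} and~\cite[\S~15.2]{SW20}).
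The isocrystals arising from connected groups with connected dual are exactly those whose bundle has all its slopes in the open interval \((0,1)\).

\subsection{A characterisation of perfectoid rings}

\begin{theorem} \label{thm:small}
Suppose that \(0 < \mu(V) < 1\).
\begin{enumerate}
\item If a spatial diamond \(X\) over \(\Spd\Cp\) satisfies \CG, then \(\Oc(X)\) is perfectoid.
\item If the weights of \(V\) are all \(\geq 0\), then there is a finite extension \(K'/K\), depending only on \(T\), such that the same holds for all spatial diamonds over \(\Spd K'\).
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case, put \(K_1 = \Cp\) and choose a surjection \(\Ec_+ \rightarrow \Oc(\mu(V))\).
In the second case, use~\eqref{eq:quotient}.
In both, we obtain a connected \(p\)-divisible group \(\Fc\) with connected dual over the residue field of \(K_1\), and a \(\Zp\)-linear map of sheaves \(\phi \colon E \rightarrow \Fc\) on \(\Spd K_1\) which is non-zero on \(V\).

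Measure points of \(\Fc\) by the maximum of the absolute values of their coordinates.
Closed balls around \(0\) are \(\Zp\)-submodules, so \(|\phi|\) attains a maximum \(r \in (0,1)\) on \(T\), at some \(v\).
Write
\[
\phi(v) = \eta(\nu + \nu'), \qquad
\eta \in \Cp^\flat,\quad |\eta| = r,\quad 0 \neq \nu \in \bar{\mathbf{F}}_p^d,\quad |\nu'| < 1 .
\]
Put \(\rho = \max(r,|\nu'|)\) and \(\beta = 1/r\).
Choose a finite extension \(K'/K_1\) such that:
\begin{itemize}
\item Proposition~\ref{prop:as} applies to \(\rho\) and \(\beta\);
\item the coordinates of \(\nu\) lie in the residue field \(k'\) of \(K'\);
\item \(G_{K'}\) acts trivially on \(T/pT\), and \(|g\eta - \eta| \leq \rho r^2\) for \(g \in G_{K'}\).
\end{itemize}
Let \(F \in k'[[x]]\) satisfy \(D_\nu F = 1\).

Multiplication by \(p\) on \(\Fc\) has no linear term.
So if \(a \in \Fp\) and \(w \in av + pT\), then \(|\phi(w) - a\eta\nu| \leq \rho r\).
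By~\eqref{eq:taylor}, for every point \(x\) of \(\Fc\) with values in a complete extension of \(\Cp^\flat\),
\begin{equation} \label{eq:uniform}
|F(x +_{\Fc} \phi(w)) - F(x) - a\eta| \leq \rho r .
\end{equation}
This bound does not depend on \(x\).

Let \(X\) over \(\Spd K'\) satisfy \CG, and use the notation of \S~\ref{subsec:as}.
Let \(c \in \Fp(Z)\) be a cocycle.
Then \(cv\) is a cocycle with values in \(T/pT \subset V/pT\).
Since \(V/pT \simeq V/T\), condition \CG{} says that it is the coboundary of a section of \(E/pT\) on \(Y\).
Torsors under \(T\) on \(Y\) are trivial, so this section lifts to \(s \in E(Y)\).
At each geometric point of \(Z\) we have \(\partial s \in cv + pT\), where \(T\) is trivialised through the first projection.

Put \(f = F(\phi(s))/\eta \in R\), so that \(\|f\| \leq \beta\).
Writing indices for the two pull-backs to \(Z\),
\[
\partial f = \frac{F(\phi(s_2)) - F(\phi(s_1))}{\eta_1} + F(\phi(s_2))\Bigl(\frac{1}{\eta_2} - \frac{1}{\eta_1}\Bigr).
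\]
The first term is within \(\rho\) of \(c\) by~\eqref{eq:uniform}.
The second has norm at most \(\rho\) by the choice of \(K'\).
So \((\mathrm{P}_{\rho,\beta})\) holds, and Proposition~\ref{prop:as} applies.
\end{proof}

\section{Non-perfectoid rings and slopes at least one}
\label{sec:large}

In this section all diamonds are over \(\Spd\Cp\), so that \(V\) and \(T\) are constant.

\subsection{An obstruction}

Put \(r = |p|^{1/2}\).
Let \(\Oc_{<a}\) be the sheaf of functions of absolute value \(<a\) at every geometric point, and set
\[
\Qc = \Oc_{<1}/\Oc_{<r} = \Oc^\flat_{<1}/\Oc^\flat_{<r},
\]
where the identification is given by \(\sharp\).
On an affinoid perfectoid space \(\Spa(R,R^+)\), the sheaf \(\Oc^+\) is almost acyclic~\cite[\S~8]{Sch17}, so \(\Oc_{<r}\) is acyclic.
The sections of \(\Qc\) there are thus the elements of \(R\) of norm \(<1\), modulo those of norm \(<r\).
This has two consequences.
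\begin{itemize}
\item A section of \(\Qc\) is determined by its values at geometric points.
\item For a sequence of spatial diamonds, \(\Qc(\varprojlim X_i) = \varinjlim \Qc(X_i)\).
This is clear for affinoid perfectoid spaces.
In general, choose compatible affinoid perfectoid covers \(Y_i \rightarrow X_i\) and \(Z_i \rightarrow Y_i \times_{X_i} Y_i\), and pass to the limit in the equaliser of \(\Qc(Y_i) \rightrightarrows \Qc(Z_i)\).
\end{itemize}

Let \(X_0 = \Spd\Cp\langle u^{\pm1}\rangle\).
Let \(X_0' \rightarrow X_0\) be the \(\Z/p\)-torsor defined by \(u^{1/p}\), and let \(\gamma\) be a generator of its group.
Let \(\mathbb{B} = \Spd\Cp\langle y\rangle\).

\begin{lemma} \label{lem:circle}
\begin{enumerate}
\item If \(\eta \in \Cp^\flat\) and \(r \leq |\eta| < 1\), then no \(f \in \Qc(X_0')\) satisfies \(\gamma f - f = \eta\).
\item Let \(C/\Cp\) be complete and algebraically closed, and let \(y \in \Oc_C^n\).
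Every section of \(\Qc\) on \(\mathbb{B}^n_C\) takes the same value at \(0\) and at \(p^2y\).
\end{enumerate}
\end{lemma}

\begin{proof}
On the perfectoid cover of \(X_0\) defined by \(u^{1/p^\infty}\), a section of \(\Qc\) is a finite sum \(\sum_a c_au^a\) over \(a \in \Z[1/p]\).
A generator of the Galois group multiplies \(u^a\) by a primitive \(p^l\)-th root of unity, where \(p^l\) is the denominator of \(a\).
So the constant term of \(\gamma f - f\) is zero, which proves the first assertion.

For the second, pull back along the map \(X_{0,C} \rightarrow \mathbb{B}^n_C\) given by \(u \mapsto (u-1)y\).
We obtain an invariant sum \(\sum_a c_au^a\), so that \(|c_a|\,|\zeta_{p^l} - 1| < r\).
Let \(u_0 = 1+p^2\).
Newton polygons show that \(|u_0^{1/p^l} - 1| \leq |\zeta_{p^l} - 1|\) for \(l \geq 1\), and \(|u_0 - 1| < r\).
Hence \(|c_a(u_0^a - 1)| < r\) for all \(a\), and the values at \(1\) and \(u_0\) agree.
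\end{proof}

Let \(\eta \in \Oc_{\Cp^\flat}\).
We call a morphism \(\pi \colon Y \rightarrow X\) \emph{\(\eta\)-split} if there is a map of abelian v-sheaves \(\pi_\ast\Qc \rightarrow \Qc\) on \(X\) whose composite with \(\Qc \rightarrow \pi_\ast\Qc\) is multiplication by \(\eta\).

\subsection{Two constructions}

A \emph{stage} is a pair \((B,G)\), where \(B\) is a separable Banach \(\Cp\)-algebra, complete for its spectral norm, and \(G \simeq \Zp^n\) acts continuously on \(B\) and freely on \(\Spd B\).
Its diamond \(X = (\Spd B)/G\) is spatial.
An \emph{extension} of it is a stage \((B_1,G_1)\) with a surjection \(G_1 \rightarrow G\) and an equivariant map \(B \rightarrow B_1\).
It induces a map \(X_1 \rightarrow X\).

\begin{lemma} \label{lem:countable}
If \(X\) is the diamond of a stage, then \(\HH^1(X,V/T)\) is countable.
\end{lemma}

\begin{proof}
It suffices to treat the middle term of the exact sequence
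\[
\HH^1(G,\HH^0(B,\Z/p^n)) \rightarrow \HH^1(X,\Z/p^n) \rightarrow \HH^1(B,\Z/p^n).
\]
As \(B\) is separable, it has countably many idempotents, so the first term is countable.
The subgroup of \(p^n\)-th powers is open in \(B^\times\), so it has countable index.
Close idempotent matrices are conjugate, so \(\Pic(B)\) is countable.
By Kummer theory, the last term is countable.
\end{proof}

\begin{proposition} \label{prop:kill}
Suppose \(\mu(V) \geq 1\).
Let \((B,G)\) be a stage, \(\xi \in \HH^1(X,V/T)\) and \(\delta<1\).
There is an extension such that \(\xi\) pulls back into \(\HH^1_+(X_1,V/T)\), and \(X_1 \rightarrow X\) is \(\eta\)-split for some \(\eta\) with \(|\eta| \geq \delta\).
\end{proposition}

\begin{proof}
On \(\FF_{\Cp^\flat}\), a bundle with slopes \(\geq 1\) is the quotient of some \(\Oc(1)^N\) by a trivial subbundle~\cite[Proposition~II.3.1]{FS}.
The sheaf of sections of \(\Oc(1)\) is \(\mathbb{D} = 1 + \Oc^\flat_{<1}\).
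We obtain a map \(\mathbb{D}^N \rightarrow E\) which is surjective on \(\Cp\)-points.
So the inclusion \(V \rightarrow E\) lifts to an injective linear map \(\psi \colon V \rightarrow \mathbb{D}^N\).

Represent \(\xi\) by a torsor \(X' \rightarrow X\) under \(\Gamma/T\), where \(\Gamma = p^{-n}T\).
Let \(s<1\) bound all the \(|\psi_j(w) - 1|\) for \(w \in \Gamma\).
Choose a power \(q\) of \(p\) with \(s^{q/2} < r\).
Then choose \(\rho \in \Cp^\flat\) with \(s^{1/2} \leq |\rho| < 1\) and \(|\rho|^{qN} \geq \delta\).
Write \(z_j = 1 + x_j\) for the coordinates of \(\mathbb{D}^N\), and let \(P\) be the perfectoid \(\Cp\)-algebra with
\[
P^\flat = \Cp^\flat\bigl\langle (x_1/\rho)^{1/p^\infty},\dots,(x_N/\rho)^{1/p^\infty}\bigr\rangle .
\]
The group \(\Gamma\) acts freely on \(\Spd P \subset \mathbb{D}^N\) by translation through \(\psi\).

The pull-back of \(X'\) to \(\Spd B\) is \(\Spd B'\) for a finite étale \(B\)-algebra \(B'\), with a continuous action of \(G \times \Gamma/T\).
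Let \(B_1\) be the spectral completion of \(B' \otimes_{\Cp} P\), and let \(G_1 = G \times \Gamma\).
Then \(X_1 = (X' \times \Spd P)/\Gamma\).
The pull-back of \(X'\) to \(X_1\) is \(X' \times (\Spd P)/T\), which maps \(\Gamma/T\)-equivariantly to \(E/T\).
So \(\xi\) dies in \(\HH^1(X_1,E/T)\).

To construct the splitting, suppose first that \(N=1\).
Define a linear form \(\Lambda\) on \(\Cp^\flat[z^{1/p^\infty}] = \Cp^\flat[x^{1/p^\infty}]\) by \(\Lambda(z^a) = 1\) if \(a \in q\Z\), and \(\Lambda(z^a) = 0\) otherwise.
It kills the ideal generated by \(x^q = z^q - 1\).
Let \(w \in \Gamma\) act by \(z \mapsto \epsilon z\).
For \(0 \leq b<q\), the monomial \(x^b\) is an \(\Fp\)-linear combination of the \(z^a\) with \(0 \leq a<q\).
Hence \(\Lambda(wx^b) = \Lambda(x^b) \in \Fp\).
Since \(w(x^q) \equiv (\epsilon-1)^q \bmod x^q\), we get, for integers \(m \geq 1\),
\[
\Lambda(x^{qm+b}) = 0, \qquad \Lambda(wx^{qm+b}) = (\epsilon-1)^{qm}\Lambda(x^b).
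\]
The \((x/\rho)^a\) form an orthonormal basis of \(P^\flat\).
So \(\rho^q\Lambda\) extends to a form of norm at most \(1\) on \(P^\flat\), and \(\rho^q\Lambda\circ(w-1)\) has norm at most \((s/|\rho|)^q < r\).

For general \(N\), take the tensor product of these forms.
We obtain \(\Lambda' \colon P^\flat \rightarrow \Cp^\flat\) with
\[
\|\Lambda'\| \leq 1, \qquad \Lambda'(1) = \eta = \rho^{qN}, \qquad \|\Lambda'\circ(w-1)\| < r \quad (w \in \Gamma).
\]
For \(S\) affinoid perfectoid, it induces a \(\Gamma\)-invariant map \(\Qc(S \times \Spd P) \rightarrow \Qc(S)\).
If \(S \rightarrow X\) lifts to \(X'\), then \(S \times_X X_1 = (S \times \Spd P)/T\), and we get a map \(\Qc(S \times_X X_1) \rightarrow \Qc(S)\).
By \(\Gamma\)-invariance it does not depend on the lift.
These maps glue to an \(\eta\)-splitting.
\end{proof}

The second construction will ensure that the limit of the stages is the diamond of a ring.

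\begin{proposition} \label{prop:smooth}
Let \((B,G)\) be a stage, \(b \in B\) and \(m \geq 0\).
There is an extension \((B_1,G)\) such that \(X_1 \rightarrow X\) is \(1\)-split, and such that some element of \(B_1\) with open stabiliser lies within \(|p|^m\) of \(b\).
\end{proposition}

\begin{proof}
Let \(U \subset G\) be an open subgroup with \(\|gb - b\| \leq |p|^{m+2}\) for \(g \in U\).
Choose representatives \(g_\tau\) of the cosets \(\tau \in G/U\), with \(g_U = 1\).
Put
\[
B_1 = B\langle y_\tau : \tau \in G/U\rangle, \qquad b_\tau = g_\tau b + p^my_\tau,
\]
and let \(G\) act by \(gb_\tau = b_{g\tau}\).
Equivalently,
\[
gy_\tau = y_{g\tau} + p^{-m}(g_{g\tau}b - gg_\tau b).
\]
The last term has norm at most \(|p|^2\), so this is a continuous action on \(B_1\).
The element \(b_U\) is fixed by \(U\) and lies within \(|p|^m\) of \(b\).

A lift of \(S \rightarrow X\) to \(\Spd B\) identifies \(S \times_X X_1\) with \(S \times \mathbb{B}^{G/U}\).
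Restriction to the zero section gives a retraction \(\Qc(S \times_X X_1) \rightarrow \Qc(S)\).
At a geometric point, the zero sections given by two lifts differ by a vector of norm at most \(|p|^2\).
By Lemma~\ref{lem:circle}, the retraction does not depend on the lift.
So these retractions glue.
\end{proof}

\subsection{A non-perfectoid algebra}

\begin{theorem} \label{thm:large}
If \(\mu(V) \geq 1\), then there is a uniform Banach \(\Cp\)-algebra \(A\) which satisfies \CG{} and whose diamond is not affinoid perfectoid.
\end{theorem}

\begin{proof}
Start from the stage \((\Cp\langle u^{\pm1}\rangle,1)\), whose diamond is \(X_0\).
We build successive extensions \((B_i,G_i)\) with diamonds \(X_i\).
Each stage gives countably many tasks: the classes \(\xi \in \HH^1(X_i,V/T)\), by Lemma~\ref{lem:countable}, and the pairs \((b,m)\) with \(b\) in a countable dense subset of \(B_i\).
By a diagonal enumeration, we arrange that each task is treated at some later stage, by Proposition~\ref{prop:kill} or Proposition~\ref{prop:smooth}.
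We also arrange that \(X_i \rightarrow X_{i-1}\) is \(\eta_i\)-split, with \(\prod_{i \geq 1}|\eta_i| \geq r^{1/2}\).

Let \(G = \varprojlim G_i\), and let \(B\) be the completion of \(\varinjlim B_i\) for the limit of the spectral norms.
Then \(X = \varprojlim X_i\) is \((\Spd B)/G\).
Finite étale covers of \(X\) come from some \(X_i\)~\cite[Proposition~11.23]{Sch17}, so \(X\) satisfies \CG.

Put \(A = B^G\).
We claim that \(X \rightarrow \Spd A\) is an isomorphism.
Both are quasi-compact and quasi-separated, so it suffices to check bijectivity on points with values in algebraically closed fields \((C,C^+)\)~\cite[Lemma~12.5]{Sch17}.
By construction, the ring \(B^{\mathrm{sm}}\) of elements with open stabiliser is dense in \(B\).
It is integral over its ring of invariants \(A\).
So a continuous map \(A \rightarrow C\) extends to \(B^{\mathrm{sm}}\), uniquely up to \(G\).
An element \(b \in B^{\mathrm{sm}}\) is a root of \(\prod_{b' \in Gb}(Z - b') \in A[Z]\), whose \(j\)-th coefficient has norm at most \(\|b\|^j\).
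Every extension is therefore contractive and extends to \(B\).
This proves the claim.

Suppose that \(X\) is affinoid perfectoid.
Let \(X'\) and \(X_i'\) be the pull-backs of \(X_0'\).
Since \(\HH^1(X,\Oc^\flat) = 0\), there is \(f \in \Oc^\flat(X')\) with \(\gamma f - f = 1\).
Choose \(\eta_0 \in \Cp^\flat\) with \(|\eta_0| = r^{1/2}\).
For large \(l\), the function \(\eta_0f^{1/p^l}\) has norm \(<1\).
It defines \(h \in \Qc(X')\) with \(\gamma h - h = \eta_0\).
This section and this equation descend to some \(X_i'\).
Applying the splittings, we obtain \(h_0 \in \Qc(X_0')\) with
\[
\gamma h_0 - h_0 = \eta_0\eta_1\cdots\eta_i .
\]
The right-hand side has absolute value at least \(r\), contrary to Lemma~\ref{lem:circle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Suppose \(0<\mu(V)<1\).
If \(\Spd A\) is affinoid perfectoid, then so is each \(\Spd A_{K'}\), and Proposition~\ref{prop:direct} gives \CG.
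Conversely, take \(K'\) as in Theorem~\ref{thm:small}, enlarged so as to be Galois over \(K\).
If \(A_{K'}\) satisfies \CG, then \(\Oc(\Spd A_{K'})\) is perfectoid, and we conclude by Lemma~\ref{lem:descent}.

If \(A\) is a \(\Cp\)-algebra, then \(A_{K'}\) is a product of copies of \(A\).
The first part of Theorem~\ref{thm:small} then gives the same conclusion for arbitrary weights.
Finally, if \(\mu(V) = 0\) or \(\mu(V) \geq 1\), then Proposition~\ref{prop:direct} and Theorem~\ref{thm:large} provide \(\Cp\)-algebras for which the second assertion fails.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{\texorpdfstring{\(p\)}{p}-divisible groups}

\begin{proof}[Proof of Corollary~\ref{cor:kummer}]
Take \(T = T_p(\Gc)\), whose weights are \(0\) and \(1\).
The slopes of \(\Ec_+\) are the Newton slopes of the special fibre of \(\Gc\).
They are positive because \(\Gc\) is connected, and their average \(\dim\Gc/\operatorname{ht}\Gc\) is less than \(1\).
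So \(0<\mu(V)<1\).

The sequence~\eqref{eq:fundamental} is the logarithm sequence of the generic fibre of \(\Gc\) (see~\cite[\S~8.4]{Fon} and~\cite{SW13}),
\[
0 \rightarrow \Gc[p^\infty] \rightarrow \Gc \rightarrow \Lie\Gc \otimes \Oc \rightarrow 0 .
\]
If \(A\) is v-complete, then so is \(A_{K'}\), and the sections of the last two terms are \(\Gc(A_{K'}^{\circ\circ})\) and \(\Lie\Gc \otimes A_{K'}\).
The logarithm between them becomes surjective after inverting \(p\).
So \(\HH^1_+(A_{K'},\Gc[p^\infty])\) is the image of the Kummer map, and Theorem~\ref{thm:rings} applies.
\end{proof}

\subsection{Universal norms}
\label{subsec:norms}

We deduce the main theorem of~\cite{Pon} from Theorem~\ref{thm:fields}.
Let \(L/K\) be algebraic.
Suppose that \(V\) has a weight \(\leq 0\), and that \(\varprojlim \HH^1_g(K',T^\ast(1)) = 0\), the limit being taken over the finite layers \(K'\) of \(L/K\).
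By the duality of Bloch and Kato,
\[
\varinjlim \HH^1_e(K',V/T) = \HH^1(L,V/T).
\]
In particular \(\hat{L}\) satisfies \CG.
The extension \(L/K\) is infinite, because for a finite extension
\[
\dim \HH^1_e(L,V) \leq \dim_{\Qp} \tf(L) < [L:\Qp]\dim V \leq \dim\HH^1(L,V).
\]
We may therefore replace \(K\) by a layer of degree greater than \(\dim V\) over \(\Qp\).
Theorem~\ref{thm:fields} then shows that \(\hat{L}\) is perfectoid.

\subsection{Newton slopes}
\label{subsec:slopes}

Say that \(V\) \emph{recognises perfectoid rings} if the second assertion of Theorem~\ref{thm:rings} holds, and that it \emph{recognises perfectoid fields} if that assertion holds whenever \(A\) is a complete non-archimedean field.
By Theorem~\ref{thm:fields}, Proposition~\ref{prop:direct} and Lemma~\ref{lem:descent}, every \(V\) with \(\mu(V)>0\) and a weight \(\leq 0\) recognises perfectoid fields.

\begin{example}
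Let \(V\) be the \(n\)-th symmetric power, \(n \geq 1\), of the rational Tate module of an elliptic curve with good supersingular reduction.
Its weights are \(0,\dots,n\), and \(\mu(V) = n/2\).
It recognises perfectoid fields for every \(n\), and perfectoid rings only for \(n=1\).
\end{example}

\begin{example}
Let \(V\) be the local representation, with weights \(0\) and \(k-1\), of a newform of weight \(k \geq 3\) and level prime to \(p\).
Then \(\mu(V) = \min(v_p(a_p),(k-1)/2)\).
So \(V\) recognises perfectoid fields if \(v_p(a_p) > 0\), and it recognises perfectoid rings if and only if \(0 < v_p(a_p) < 1\).
\end{example}

\begin{example}
Let \(V\) be the dual of the second cohomology group of a K3 surface with good reduction, whose special fibre has height \(h \leq \infty\).
Then \(\mu(V) = 1 - 1/h\).
So \(V\) recognises perfectoid rings if and only if the special fibre is neither ordinary nor supersingular.
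\end{example}

\end{document}
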